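\documentclass[nofootinbib,onecolumn,amsmath,amssymb,prd]{revtex4}
\allowdisplaybreaks
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Sharp lower bound on the mass of a black hole in the Compton wavelength expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A field of mass $m$ corrects the gravitational action by a series in its Compton wavelength. For a free scalar field at the horizon of a Schwarzschild black hole, in every dimension $D\ge4$, we derive the exact large-order behavior of this series and the least error of its truncations. The series diverges for every black hole mass. Its least error is an explicit prefactor times $e^{-2m\tau}$, where $\tau$ is the longest proper time from the horizon to the singularity. In $D=4$ the prefactor contains the integral of the spectral determinant of the quartic oscillator. The mass above which the series gives the vacuum polarization to relative accuracy $\varepsilon$ is then $(4m_p^2/m)\,[\ln\varepsilon^{-1}+\frac{13}{6}\ln\ln\varepsilon^{-1}+O(1)]$.
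\end{abstract}

\maketitle

Gravity coupled to a field of mass $m$ has two lengths, the Planck length $1/m_p$ and the Compton wavelength $1/m$. Integrating out a free scalar field in $D$ dimensions adds to the Lagrangian the series
\begin{equation}\label{L}
L\sim\frac{1}{2(4\pi)^{D/2}}\sum_{n>D/2}\Gamma(n-\tfrac D2)\,a_n\,m^{D-2n}.
\end{equation}
The curvature invariants $a_n$ are defined by the diagonal of the heat kernel, $K(t)\sim(4\pi t)^{-D/2}\sum a_nt^n$. Exirifard \cite{Exirifard} argued on dimensional grounds that such a series fails when the curvature at the horizon reaches $m^2$. He concluded that it describes only black holes with $M\gtrsim m_p^2/m$, or $M\gtrsim M_p(M_p/m)^{D-3}$ in $D$ dimensions. Dimensional analysis does not give the size of the numerical coefficients. Does the series converge for a heavy black hole, and how heavy must the black hole be for a prescribed accuracy? We answer both questions at the horizon.

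Earlier work on these backgrounds computed the first few $a_n$ and compared the resulting approximations with mode sums \cite{Anderson,TK,TL,MTZ,MS}. The idea that a large-mass or high-energy expansion detects the singularity comes from AdS black holes \cite{FHKS,GM,ACCM}, where Borel singularities of boundary correlators have been located by exact WKB methods \cite{GJ}.\footnote{In particular, the proper time to the singularity appears in the one-point functions of \cite{GM}. Borel singularities of heat kernels and their relation to complex geodesics are studied in \cite{Dunne,LLT}, and divergent large-mass expansions in de Sitter space in \cite{DENP}. Reducing a horizon quantity to the static modes, as we do below, goes back to \cite{Candelas}.} To our knowledge, the large-order law and the least error found here are new.

Put $d=D-2$ and $h=D-3$, and take the horizon radius $r_h$ as the unit of length. The Euclidean black hole is
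\begin{equation}
ds^2=f\,dt_E^2+\frac{dr^2}{f}+r^2d\Omega_d^2,\qquad f=1-r^{-h},\qquad t_E\equiv t_E+\frac{4\pi}{h}.
\end{equation}
Since $R=0$, the curvature coupling of the field plays no role. From now on $K$ and $a_n$ are evaluated at $r=1$. We test (\ref{L}) on the observable $\langle\phi^2\rangle=-2\,\partial L/\partial m^2$ in the Hartle--Hawking state, subtracting the terms that do not vanish as $m\to\infty$:
\begin{equation}\label{V}
V(m)\equiv(4\pi)^{D/2}\langle\phi^2\rangle=\int_0^\infty e^{-m^2t}\Big[(4\pi)^{D/2}K(t)-\sum_{n<n_0}a_nt^{n-D/2}\Big]dt,\qquad n_0=\lfloor d/2\rfloor+1 .
\end{equation}
The error of the truncated series is
\begin{equation}
R_N(m)=V(m)-\sum_{n_0\le n<N}\Gamma(n-\tfrac d2)\,a_n\,m^{d-2n}.
\end{equation}
We write $\simeq$ when the ratio of the two sides tends to one. We shall prove that
\begin{align}
\Gamma(n-\tfrac d2)\,a_n&\simeq(-1)^n\,2\,\Sigma(n/\tau)\,\frac{\Gamma(2n-d)}{(2\tau)^{2n-d}}&&(n\to\infty),\label{main1}\\
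\min_{N\ge n_0}|R_N(m)|&\simeq\sqrt{\frac{\pi}{\tau m}}\;\Sigma(m)\,e^{-2\tau m}&&(m\to\infty),\label{main2}
\end{align}
where, with $B$ the beta function,
\begin{equation}\label{Sigma}
\tau=\int_0^1\frac{dr}{\sqrt{|f|}}=\frac1h B\Big(\frac12+\frac1h,\frac12\Big),\qquad
\Sigma(k)=\begin{cases}\mathcal I\,(k/2)^{2/3},&D=4,\\ 2\,(2k/\ln k)^{3/2},&D=5,\\ 2\,(k/J)^{d/2},&D\ge6.\end{cases}
\end{equation}
Here $J=h^{-1}B(\frac12-\frac1h,\frac12)$, and
\begin{equation}\label{I}
\mathcal I=\int_0^\infty\Delta(E)\,dE>0,\qquad \Delta(E)=2\prod_{j\ge0}\Big(1-\frac{E}{E_j}\Big),
\end{equation}
where the $E_j$ are the eigenvalues of $-\partial_X^2+X^4$ on the real line.

The derivation expresses every mode through one spectral density. We control this density by continuing the mode through the horizon and around the singularity, and we sum over the modes last. Constants $C$ and $c_*$ are positive and may change from line to line.

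\medskip
We begin with the modes. Only those independent of $t_E$ are nonzero at the horizon. For angular momentum $l$, put $\nu=l+h/2$. The radial operator is
\begin{equation}
H_\nu=-r^{-d}\partial_r\,r^df\,\partial_r+\frac{\nu^2-h^2/4}{r^2}.
\end{equation}
With $x=r^h$ and $z=m^2$, the equation $(H_\nu+z)\varphi=0$ becomes
\begin{equation}\label{ode}
\big(x(x-1)\varphi'\big)'+q\,\varphi=0,\qquad q=\frac14-\frac{z\,x^{2/h}+\nu^2}{h^2}.
\end{equation}
The operator $-\partial_x\,x(x-1)\partial_x$ is the radial Laplacian of the hyperbolic plane, whose spectrum starts at $1/4$. Hence $H_\nu\ge0$ for real $\nu$.

Let $u$ be the solution regular at $x=1$, with $u(1)=1$. Let $\psi$ be the solution decaying at infinity, normalized by
\begin{equation}
\psi=-\ln(x-1)+c(z,\nu)+o(1),\qquad x\to1 .
\end{equation}
For real $\nu^2$, $c$ is the Weyl function of $H_\nu$ \cite{Titchmarsh}. Thus $-\partial_zc=\int(E+z)^{-2}d\mu_\nu(E)$, where $\mu_\nu$ is the spectral measure for the normalization $u(1)=1$ and the weight $r^ddr/h$. Including the period of $t_E$ and the multiplicities of the spherical harmonics gives
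\begin{equation}\label{modes}
(4\pi)^{D/2}K(t)=\sum_{l\ge0}P(\nu)\,\mathcal K_\nu(t),\qquad
\mathcal K_\nu(t)=\int e^{-Et}d\mu_\nu(E),\qquad
P(\nu)=\frac{2\nu\,\Gamma(\nu+\frac h2)}{\Gamma(\frac d2)\,\Gamma(\nu-\frac h2+1)} .
\end{equation}
The polynomial $P$ has the degree and the parity of $\nu^{d-1}$.

Now continue to $z=-k^2-i0$ and $\nu=is$, with $k>0$ and $s\ge0$. Then
\begin{equation}
q=\frac{k^2x^{2/h}}{h^2}+\Lambda,\qquad \Lambda=\frac{s^2}{h^2}+\frac14 .
\end{equation}
At infinity in the closed upper half of the $x$ plane, $\psi$ is asymptotic to a multiple of $r^{-d/2}e^{ikr}$, with an extra factor $r^{ik/2}$ if $D=4$. This outgoing wave carries flux, so it is never a multiple of the real solution $u$. Therefore $c$ has a finite boundary value, and it is continuous there jointly in $z$ and $\nu^2$. Define
\begin{equation}
\rho(k,s)=\frac1\pi\im c>0,\qquad \delta(k,s)=1-\rho(k,s).
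\end{equation}
On $E=k^2>0$ we have $d\mu_{is}=\rho\,dE$.

\medskip
The basic estimate on $\delta$ follows from conservation of flux. Continue $\psi$ to the real axis through the upper half plane. Its logarithmic part at the horizon is $-u\ln(x-1)$, so
\begin{equation}\label{impsi}
\im\psi=\pi\rho\,u\quad(x>1),\qquad \im\psi=-\pi\delta\,u\quad(0<x<1).
\end{equation}
At the singularity write $u=-U\ln x+O(1)$ and $\psi=-A\ln x+O(1)$. By (\ref{impsi}), $\im A=-\pi\delta\,U$.

The flux $F=\im[\bar\psi\,x(x-1)\psi']$ obeys $F'=-|\psi|^2\im q$. It equals $\pi\rho$ for $x>1$ and $-\pi\delta$ for $0<x<1$. Passing above $x=0$ adds $i\pi$ to $\ln x$, and this gives
\begin{equation}
F(0^-)=-\pi\delta+\pi|A|^2 .
\end{equation}
If $D\ge5$, then on the negative axis $\psi$ decays exponentially and $\im q=h^{-2}k^2|x|^{2/h}\sin(2\pi/h)\ge0$. Hence $F(0^-)\le0$. If $D=4$, then $F$ is constant on the negative axis, and the factor $r^{ik/2}$ gives $F(0^-)=\pi\rho\,e^{-\pi k}$. Using $|A|\ge|\im A|$ we find
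\begin{equation}
(\pi U\delta)^2\le\delta\quad(D\ge5),\qquad (\pi U\delta)^2\le\delta+(1-\delta)e^{-\pi k}\quad(D=4).
\end{equation}
Consequently, for all $k$ and $s$,
\begin{equation}\label{bound}
0\le\delta\le\frac1{(\pi U)^2}\quad(D\ge5),\qquad
|\delta|\le\frac1{(\pi U)^2}+\frac{e^{-\pi k/2}}{\pi U}\quad(D=4).
\end{equation}

\medskip
The number $U$ belongs to a real, non-oscillating problem inside the black hole:
\begin{equation}
u(x)=1+\int_x^1\frac{dx'}{x'(1-x')}\int_{x'}^1qu\,dx'',\qquad U=\int_0^1qu\,dx .
\end{equation}
Iteration shows that $U$ is a power series in $k^2$ and $\Lambda$ with nonnegative coefficients. At $k=0$, $u$ is a Legendre function and $\pi U=\cosh(\pi s/h)$. So $\pi U\ge\cosh(\pi s/h)$ for all $k$. Majorizing $q$ by a constant shows in the same way that $U$ is entire in $\Lambda$, of order at most $1/2$. By Hadamard's theorem,
\begin{equation}\label{prod}
U=U_0(k)\prod_{j\ge0}\Big(1+\frac{\Lambda}{e_j}\Big).
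\end{equation}
Here $0<e_0<e_1<\dots$ are the eigenvalues of $-\partial_x\,x(1-x)\partial_x+k^2x^{2/h}/h^2$ on $(0,1)$, with bounded eigenfunctions.

Put $\gamma=2h/(h+2)$ and $X=k^\gamma x$. For large $k$,
\begin{equation}\label{ej}
c_*k^\gamma\le e_0<e_1\le Ck^\gamma .
\end{equation}
The upper bound follows from two fixed trial functions of $X$. For the lower bound, the potential term controls the norm on $X>1$. The rest is controlled by the Poincar\'e inequality on a disc, $\int_0^1|\varphi|^2dX\le C\int_0^2X|\varphi_X|^2dX+C\int_1^2|\varphi|^2dX$.

We also need $U_0$ and $Z=\sum_j1/e_j$ at large $k$. Set $\Lambda=0$, and let $u_0$ be the solution with $u_0(0)=1$. The trace of the Green function is $Z=U_0^{-1}\int_0^1u_0u\,dx$. In terms of the proper time $\zeta=\int_0^r|f|^{-1/2}dr$ and of $v=r^{d/2}|f|^{1/4}$, equation (\ref{ode}) reads
\begin{equation}
(v\varphi)_{\zeta\zeta}=(k^2+v_{\zeta\zeta}/v)\,v\varphi .
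\end{equation}
Near the singularity, $v^2\simeq(h+2)\zeta/2$ and $v_{\zeta\zeta}/v=-1/(4\zeta^2)+O(\zeta^{\gamma-2})$. Near the horizon, with $\zeta'=\tau-\zeta$, we have $v^2\simeq h\zeta'/2$ and $v_{\zeta\zeta}/v=-1/(4\zeta'^2)+O(1)$.

We compare with Bessel's equation on each half of the interval. The relative error in the Volterra equation \cite{Olver} is bounded by a multiple of $\int_0^{\tau/2}\zeta^{\gamma-1}I_0(k\zeta)K_0(k\zeta)\,d\zeta$, which tends to zero. Matching at $\zeta=\tau/2$ gives, uniformly for $\zeta\le\tau/2$,
\begin{equation}
vu_0\simeq\sqrt{\tfrac12(h+2)\zeta}\;I_0(k\zeta),\qquad vu\simeq\frac{e^{\tau k}}{\pi}\sqrt{\tfrac12h\zeta}\;K_0(k\zeta).
\end{equation}
On the other half the same formulas hold with $\zeta\to\zeta'$, $u_0\leftrightarrow u$ and $h+2\leftrightarrow h$. Now $\zeta$ is asymptotically proportional to $x^{1/\gamma}$, and $dx=hv^2r^{-2}d\zeta$. With $\tilde\zeta=\min(\zeta,\zeta')$ we obtain
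\begin{equation}\label{U0}
U_0\simeq\sqrt{\frac{h+2}{h}}\,\frac{e^{\tau k}}{2\pi},\qquad
Z\simeq h^2\int_0^\tau\tilde\zeta\,I_0(k\tilde\zeta)K_0(k\tilde\zeta)\,\frac{d\zeta}{r^2}.
\end{equation}
The function $2yI_0(y)K_0(y)$ is bounded and tends to one at infinity. Hence
\begin{equation}\label{Z}
Z\simeq\frac{h^2J}{2k}\qquad(D\ge5).
\end{equation}
For $D\ge6$, $J=\int_0^\tau r^{-2}d\zeta$ is the constant defined after (\ref{Sigma}). For $D=5$, where $r^2\simeq2\zeta$, it stands for $\frac12\ln k$.

The two lower bounds $U\ge U_0$ and $\pi U\ge\cosh(\pi s/h)$, inserted in (\ref{bound}), show that
\begin{equation}\label{crude}
|\delta(k,s)|\le Ce^{-c_*(k+s)}.
\end{equation}
The sum over modes will involve only the average
\begin{equation}\label{sigma}
\sigma(k)=\int_0^\infty\delta(k,s)\,|P(is)|\,\chi(s)\,ds,\qquad
\chi(s)=\begin{cases}\tanh\pi s,&d\text{ even},\\1,&d\text{ odd}.\end{cases}
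\end{equation}
It is bounded, by (\ref{crude}). We claim that
\begin{equation}\label{sigmaas}
\sigma(k)\simeq\Sigma(k)\,e^{-2\tau k}\qquad(k\to\infty).
\end{equation}

\medskip
Consider first $D=4$, where $x=r$ and $\tau=\pi/2$. For real $p$ define\footnote{Integral transformations of this kind were used by Whiting for black holes \cite{Whiting} and by Buslaev and Grecchi for quartic oscillators \cite{BG}.}
\begin{equation}
G(p)=\im\int_1^{1+i\infty}e^{-pr}\psi\,dr .
\end{equation}
Integrating (\ref{ode}) by parts leaves only the boundary term $e^{-p}$, which is real. Therefore
\begin{equation}
\big((p^2+k^2)G'\big)'+p^2G'+(p+\Lambda)G=0 .
\end{equation}
For $p\to+\infty$, rotate the contour to $(1,\infty)$. Then (\ref{impsi}) gives $G\simeq\pi\rho\,e^{-p}/p$. For $p\to-\infty$, deform the contour to the segment from $1$ to $0$ followed by the imaginary axis. The second piece is bounded, so $G=(\pi\delta+o(1))\,e^{|p|}/|p|$.

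Substitute $p=k\sinh\xi$ and
\begin{equation}
G=\pi\rho\,(p^2+k^2)^{-1/4}\exp\Big(-\frac p2+\frac k2\arctan\frac pk-\frac{\pi k}4\Big)\,w(\xi).
\end{equation}
The result is a Schr\"odinger equation with an even potential,
\begin{equation}
w''=\Big(\theta^2+\frac1{4\cosh^2\xi}-s^2\Big)w,\qquad\theta=\frac{k\sinh^2\xi}{2\cosh\xi}.
\end{equation}
We have $w\simeq p^{-1/2}e^{-p/2}$ at $+\infty$, and $w=(e^{\pi k/2}\delta/\rho+o(1))\,|p|^{-1/2}e^{|p|/2}$ at $-\infty$. Evaluating the Wronskian of $w(\xi)$ and $w(-\xi)$ at $-\infty$ and at $0$ gives the exact relation
\begin{equation}\label{exact}
\delta/\rho=-2e^{-\pi k/2}\,w(0)\,w'(0).
\end{equation}

Let $k\to\infty$ at fixed $E=(2/k)^{2/3}s^2$, and rescale $\xi=(2/k)^{1/3}Y$. The Liouville--Green theorem \cite[Ch.~6]{Olver} gives
\begin{equation}
w=(2\theta)^{-1/2}\exp\Big(-\frac{\pi k}4-\int_0^\xi\theta\,d\xi\Big)\big(1+O(1/Y)\big),
\end{equation}
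and the corresponding formula for $w'$, uniformly for $1\le Y\le k^{1/3}$. Indeed the error-control integral is $O\big((k\xi^3)^{-1}+(1+s^2)(k\xi)^{-1}\big)$. The constant is fixed by $\int_0^\xi\theta\,d\xi=\frac p2-\frac k2\arctan\frac pk$.

It follows that $\sqrt2\,(k/2)^{1/6}e^{\pi k/4}w$ converges, together with its $Y$ derivative, to the solution of
\begin{equation}
y''=(Y^4-E)\,y,\qquad y\simeq Y^{-1}e^{-Y^3/3}\quad(Y\to+\infty).
\end{equation}
By (\ref{exact}), $e^{\pi k}\delta\to-y(0)y'(0)$. This limit is entire in $E$, of order $3/4$ \cite{Sibuya}, with simple zeros exactly at the $E_j$. At $E=0$ we have $y=\sqrt{2Y/3\pi}\,K_{1/6}(Y^3/3)$, so $-y(0)y'(0)=2$. Hence
\begin{equation}
e^{\pi k}\delta\to\Delta(E).
\end{equation}
Equations (\ref{bound}), (\ref{prod}), (\ref{ej}) and (\ref{U0}) give $e^{\pi k}|\delta|\le C(1+E)^{-2}$ for large $k$. Also $|P(is)|\,ds=2s\,ds=(k/2)^{2/3}dE$. Dominated convergence now proves (\ref{sigmaas}), provided $\mathcal I\ne0$.

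\medskip
Since $\Delta$ changes sign, the inequality $\mathcal I>0$ needs a proof. We use two results of Voros \cite{Voros}, stated also as eqs.~(5) and (6) of \cite{DT}. With $\omega=e^{2\pi i/3}$ and $b=\Gamma(\frac14)^2/(3\sqrt\pi)>2.47$,
\begin{align}
&\ln\Delta(-\lambda)=b\lambda^{3/4}+o(1)\qquad(\lambda\to+\infty),\label{V1}\\
&\Delta(E)\Delta(\omega E)\Delta(\bar\omega E)=\Delta(E)+\Delta(\omega E)+\Delta(\bar\omega E)+2.\label{V2}
\end{align}
We also use the Golden--Thompson--Symanzik bound by the classical partition function \cite{Simon},
\begin{equation}\label{GT}
\sum_je^{-tE_j}\le b_1t^{-3/4},\qquad b_1=\Gamma(\tfrac54)/\sqrt\pi<0.512 .
\end{equation}

First, $E_0\ge\inf(Y^4+W'-W^2)$ for any smooth real $W$, because $(-\partial+W)(\partial+W)\ge0$. Take $W=Y(1+2Y^2/3)^{1/2}$. Taylor's theorem in $Y^2$ gives $W'\ge1+Y^2-5Y^4/18$, and so $E_0\ge1$. The left side of (\ref{GT}) is then at most $b_1e^{1-t}$ for $t\ge1$. Integrating over $t$ gives $\sum1/E_j\le5b_1<2.56$. For $0\le E\le1$, Bernoulli's inequality gives $1-E/E_j\ge(1-E)^{1/E_j}$. Hence
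\begin{equation}
\int_0^1\Delta\,dE\ge2\int_0^1(1-E)^{2.56}\,dE>0.56 .
\end{equation}

Next, (\ref{GT}) implies $\partial_\lambda\ln\Delta(-\lambda)\le\frac34b\lambda^{-1/4}$. So $\ln\Delta(-\lambda)-b\lambda^{3/4}$ is nonincreasing, and by (\ref{V1}) it is nonnegative. For $E>0$ we have $|1-\omega E/E_j|\ge1+E/2E_j$, and thus
\begin{equation}
|\Delta(\omega E)|\ge\Delta(-E/2)\ge\exp(1.46\,E^{3/4}).
\end{equation}
Equation (\ref{V2}) then gives
\begin{equation}
\Delta(E)=\frac{2+2\operatorname{Re}\Delta(\omega E)}{|\Delta(\omega E)|^2-1}\ge-\frac2{|\Delta(\omega E)|+1}\ge-2\exp(-1.46\,E^{3/4}).
\end{equation}
Substituting $t=E^{3/4}$ and using $t^{1/3}\le1+(t-1)/3$, we get
\begin{equation}
\int_1^\infty\Delta\,dE\ge-\frac83\,e^{-1.46}\Big(\frac1{1.46}+\frac1{3\,(1.46)^2}\Big)>-0.53 .
\end{equation}
Therefore $\mathcal I>0.03$, and (\ref{sigmaas}) holds in $D=4$.

\medskip
Now let $D\ge5$, and let $k\to\infty$ with $\Lambda=o(k^\gamma)$. In the variable $X=k^\gamma x$, equation (\ref{ode}) tends to $(X\varphi_X)_X=X^{2/h}\varphi/h^2$. Its solutions are $K_0(\eta)$ and $I_0(\eta)$, with $\eta=2X^{1/\gamma}/(h+2)$.

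To identify the limits of $u$ and $\psi$, rescale them to have Cauchy data of unit norm at $X=1$ and $X=-1$, respectively. Multiply (\ref{ode}) by the conjugate solution and integrate, from $X=1$ to the horizon for $u$ and from $-\infty$ to $X=-1$ for $\psi$. For $\psi$, also multiply by $e^{i(\pi/2-\pi/h)}$ and take the real part. In both cases the derivative term and the $k^2$ term are positive, and the $k^2$ term dominates the $\Lambda$ term. So $\int|X|^{2/h}|\varphi|^2dX$ over these ranges stays bounded.

Every subsequential limit is therefore a nonzero solution that decays along the corresponding half-axis. On the positive axis this is a multiple of $K_0(\eta)$. On the negative axis $\arg\eta=\pi/2+\pi/h$, and it is a multiple of $K_0(e^{-i\pi}\eta)=K_0(\eta)+i\pi I_0(\eta)$. The two expansion coefficients at $X=0$ converge as well, because the Volterra equation based at $X=0$ depends continuously on the parameters.

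Returning to the original normalizations, write $u=U(c_1-\ln x)+o(1)$ and $\psi=A(c_0-\ln x)+o(1)$. We have shown that $c_0-c_1\to i\pi\gamma$. The Wronskian $x(1-x)(u\psi'-u'\psi)$ equals $1$ at the horizon and $UA(c_0-c_1)$ at the singularity. With $\im A=-\pi\delta U$ and (\ref{U0}), this gives
\begin{equation}\label{dlim}
\delta=-\frac1{\pi U^2}\im\frac1{c_0-c_1}\simeq\frac1{\pi^2\gamma\,U^2}\simeq2e^{-2\tau k}\Big(\frac{U_0}U\Big)^2 .
\end{equation}

By (\ref{ej}) and (\ref{Z}), $Z\to0$ and $e_0Z\to\infty$. Once $e_0Z\ge d$, Bernoulli's inequality applied to each factor of (\ref{prod}) gives
\begin{equation}\label{sandwich}
\Big(1+\frac{\Lambda Z}{d}\Big)^{d}\le\Big(1+\frac{\Lambda}{e_0}\Big)^{e_0Z}\le\frac U{U_0}\le e^{\Lambda Z}.
\end{equation}
Put $s=\hat s\sqrt{k/J}$. At fixed $\hat s$ we have $\Lambda=o(k^\gamma)$ and $\Lambda Z\to\hat s^2/2$. So (\ref{dlim}) and (\ref{sandwich}) give $e^{2\tau k}\delta\to2e^{-\hat s^2}$. For all $\hat s$, (\ref{bound}) and (\ref{sandwich}) give $e^{2\tau k}\delta\le C(1+\hat s^2)^{-2d}$. Since $|P(is)|\simeq2s^{d-1}/\Gamma(d/2)$ at large $s$, dominated convergence yields $\sigma\simeq2(k/J)^{d/2}e^{-2\tau k}$. This completes the proof of (\ref{sigmaas}).

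\medskip
We now sum over the modes. Let $\iota=0$ for even $d$ and $\iota=1$ for odd $d$. We show that
\begin{equation}\label{disp}
(-1)^{n_0}V(m)=m^\iota\int_0^\infty\frac{2k^{1-\iota}\sigma(k)}{k^2+m^2}\,dk+\int_{\kappa<3m/4}\frac{d\beta(\kappa)}{m^2-\kappa^2}+O(e^{-4m}).
\end{equation}
Here $\beta$ is a positive measure on $[0,\infty)$, independent of $m$, with $\beta([\kappa,\infty))\le Ce^{-6\kappa}$. It vanishes for odd $d$.

At a fixed ratio $\nu/m$, equation (\ref{ode}) is a nonnegative Sturm--Liouville problem in $z$ with weight $(x^{2/h}+\nu^2/m^2)/h^2$. It has no zero mode, since its solutions at $z=0$ behave as $x^{-1/2}$ or $x^{-1/2}\ln x$. Its spectral density at $E=k^2$ is $\rho(k,k\nu/m)$. Its Weyl function is therefore
\begin{equation}\label{herg}
c(m^2,\nu)=c_\infty-\ln(m^2+\nu^2)-\int_0^\infty\frac{2k\,\delta(k,k\nu/m)}{k^2+m^2}\,dk .
\end{equation}
The constant is fixed by the limit $m\to\infty$, in which $\psi$ becomes $2K_0\big(2\sqrt{(m^2+\nu^2)(x-1)}/h\big)$ near the horizon. It is $c_\infty=2\ln h-2\gamma_E$, independent of $\nu/m$.

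To make the mode sum converge, apply $\mathcal D=(-\partial_z)^d$. Put $g(z,\nu)=\mathcal Dc=\int_0^\infty t^de^{-zt}\mathcal K_\nu(t)\,dt$. By (\ref{modes}),
\begin{equation}\label{sum}
\sum_lP(\nu)\,g(z,\nu)=(4\pi)^{D/2}\int_0^\infty t^de^{-zt}K(t)\,dt<\infty .
\end{equation}
The parameter $\nu$ enters $H_\nu$ through $\nu^2/r^2$, with $r\ge1$. By the Feynman--Kac formula, $\mathcal K_\nu$ is entire in $\nu^2$ and decreasing for $\nu\ge0$, and $|\mathcal K_{\nu+is}(t)|\le e^{s^2t}\mathcal K_\nu(t)$ for real $\nu$ and $s$. Hence $\int_0^\infty(1+\nu)^{d-1}g\,d\nu<\infty$, and $|g(z,\nu+is)|\le g(1,\nu)$ whenever $z-s^2\ge1$.

For large $m$ we may therefore use the Abel--Plana contour in the half strip $\operatorname{Re}\nu\ge0$, $|\im\nu|\le3m/4$. The zeros of $P$ let us extend the sum to all nonnegative integers $\nu$ for odd $d$, and to all positive half-odd integers for even $d$. The horizontal sides contribute $O(m^de^{-3\pi m/2})$. For odd $d$ the vertical sides cancel, because $Pg$ is even in $\nu$. For both parities,
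\begin{equation}\label{AP}
\sum_lPg=\int_0^\infty Pg\,d\nu+(-1)^{n_0}\int_0^{3m/4}|P(is)|\,\big(1-\chi(s)\big)\,g(z,is)\,ds+O(e^{-9m/2}).
\end{equation}

Consider a monomial $\nu^{a_0-1}$ of $P$ in the first integral. Put $j_0=\lfloor a_0/2\rfloor$ and $\sigma_a(k)=\int_0^\infty s^{a-1}\delta\,ds$, and define
\begin{equation}
\Phi_a(z)=\int_0^\infty\nu^{a-1}g\,d\nu+(-1)^{j_0}\,\mathcal D\Big[m^{a-2j_0}\int_0^\infty\frac{2k^{1-a+2j_0}\sigma_a(k)}{k^2+m^2}\,dk\Big].
\end{equation}
For $0<a<2$, the last term of (\ref{herg}) can be integrated against $\nu^{a-1}$, by (\ref{crude}). The substitution $s=k\nu/m$ gives $-m^a\int2k^{1-a}\sigma_a(k^2+m^2)^{-1}dk$. Expanding the denominator to order $j_0$ shows that $\Phi_a$ is a linear combination of the powers $z^{a/2-j-d}$ with $0\le j\le j_0$. The logarithm in (\ref{herg}) supplies the term $j=0$.

Equivalently, all finite differences of order $j_0+1$ of $z^{d+j_0-a/2}\Phi_a(z)$ vanish. Since $\Phi_a$ is holomorphic for $0<\operatorname{Re}a<a_0$ and continuous up to $a=a_0$, they vanish at $a=a_0$ too. Now add the monomials, using $P(is)=i^{d-1}|P(is)|$. The first integral in (\ref{AP}) becomes
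\begin{equation}\label{first}
(-1)^{n_0}\,\mathcal D\Big[m^\iota\int_0^\infty\frac{2k^{1-\iota}\,dk}{k^2+m^2}\int_0^\infty|P(is)|\,\delta\,ds\Big]+\sum_{0\le n<n_0}C_nz^{d/2-n-d}.
\end{equation}

The second integral in (\ref{AP}) occurs only for even $d$. In it we use the spectral measure at fixed $s$:
\begin{equation}\label{fixeds}
g(z,is)=\frac{(d-1)!}{z^d}-\mathcal D\int_0^\infty\frac{2k\,\delta(k,s)}{k^2+z}\,dk+d!\int_{E\le0}\frac{d\mu_{is}(E)}{(E+z)^{d+1}} .
\end{equation}
The bound states $E=-\kappa^2$ have $\kappa\le s$, because $H_{is}\ge-s^2$. Their total weight is at most $e^{s^2t}\mathcal K_0(t)$ for every $t>0$. Taking $t=1/(1+s^2)$ bounds it by $C(1+s^2)$. Define $\beta$ by integrating this part of $\mu_{is}$, as a measure in $\kappa$, against $|P(is)|(1-\chi(s))\,ds$ over all $s>0$. Since $1-\chi\le2e^{-2\pi s}$, $\beta$ has the stated tail.

At a cost $O(e^{-9m/2})$ we can extend the $s$ integral in (\ref{AP}) to infinity, while keeping $\kappa<3m/4$. The middle term of (\ref{fixeds}) then inserts the factor $\chi$ into (\ref{first}), which produces $\sigma$.

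The right side of (\ref{sum}) equals $\mathcal DV$ plus a combination of the powers $z^{d/2-n-d}$ with $n<n_0$. All such powers must cancel, because every other term is $o(z^{-d})$. Finally, integrate $d$ times from $z=\infty$. The motion of the cutoff $3m/4$ contributes $O(e^{-4m})$, by the tail bound on $\beta$. This proves (\ref{disp}).

\medskip
Both main formulas follow from (\ref{disp}). Expanding its denominators gives, for every $n\ge n_0$,
\begin{equation}\label{moments}
\Gamma(n-\tfrac d2)\,a_n=(-1)^n\int_0^\infty2k^{2n-d-1}\sigma(k)\,dk+(-1)^{n_0}\int\kappa^{2n-d-2}\,d\beta .
\end{equation}
The last term is $O(\Gamma(2n-d)\,6^{-2n})$, whereas $2\tau\le\pi<6$. Laplace's method and (\ref{sigmaas}) therefore give (\ref{main1}). In particular, (\ref{L}) diverges at the horizon for every black hole mass. In odd dimensions $\beta=0$ and $\sigma\ge0$, so $(-1)^na_n>0$ for all $n\ge n_0$.

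For the remainder, put $\ell=2N-d$ and use finite geometric sums in (\ref{disp}):
\begin{equation}\label{RN}
R_N=\frac{(-1)^N}{m^\ell}\int_0^\infty2k^{\ell-1}\sigma(k)\,\frac{m^2\,dk}{k^2+m^2}+O\big(\ell\,\Gamma(\ell)(6m)^{-\ell}+\ell e^{-4m}\big).
\end{equation}
This is uniform in $N$ for large $m$. In the part $\kappa\ge3m/4$ of the moments of $\beta$ we used $(\kappa/m)^j\le1+(\kappa/m)^{\ell-2}$ for $0\le j\le\ell-2$.

As $\ell\to\infty$, the integral concentrates at $k_\ell=\ell/2\tau$. The ratio $(k_\ell^2+m^2)/(k^2+m^2)$ lies between $1$ and $k_\ell^2/k^2$. So, uniformly in $m$, the modulus of the first term of (\ref{RN}) is asymptotic to
\begin{equation}\label{term}
2\,\Sigma(k_\ell)\,\frac{\Gamma(\ell)}{(2\tau m)^\ell}\,\frac{m^2}{k_\ell^2+m^2}.
\end{equation}
The first error in (\ref{RN}) is negligible against (\ref{term}) for large $\ell$, since $2\tau<6$. The second is negligible for large $m$, since $2\tau<4$ and $\Gamma(\ell-3)y^{-\ell}\ge y^{-4}e^{-y}$ for $\ell\ge4$ and $y>0$.

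A bounded $N$ cannot be optimal: by (\ref{main1}) some later coefficient is nonzero, so $R_N$ decays only as a power of $m$. By Stirling's formula, (\ref{term}) is least at $\ell\simeq2\tau m$. There its last factor tends to $1/2$, and the minimum of $\Gamma(\ell)(2\tau m)^{-\ell}$ is asymptotic to $\sqrt{\pi/\tau m}\,e^{-2\tau m}$. This proves (\ref{main2}).

\medskip
We can now state the bound on the mass. Let $M_\varepsilon$ be the least mass such that, for every heavier black hole, some truncation satisfies $|R_N|\le\varepsilon|V|$. This threshold concerns the local series for a free scalar on the classical background. It does not forbid lighter black holes, since the exact quantity (\ref{V}) exists for every $mr_h>0$.\footnote{It is thus a different statement from the species bound \cite{Dvali}, which concerns the strength of gravity itself. We have not treated fields with spin, or points away from the horizon.}

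In $D=4$ we have $a_2=R_{\mu\nu\lambda\eta}R^{\mu\nu\lambda\eta}/180=1/(15r_h^4)$. Restoring $r_h$ in (\ref{main2}) gives
\begin{equation}
\min_N\Big|\frac{R_N}{V}\Big|\simeq\frac{15\,\mathcal I}{2^{1/6}}\,(mr_h)^{13/6}\,e^{-\pi mr_h}.
\end{equation}
With $m_p^2=1/8\pi G$, the exponent is $\pi mr_h=mM/4m_p^2$. Hence, as $\varepsilon\to0$,
\begin{equation}
M_\varepsilon=\frac{4m_p^2}{m}\Big[\ln\frac1\varepsilon+\frac{13}6\ln\ln\frac1\varepsilon+O(1)\Big].
\end{equation}
This is an equality, so it fixes the coefficient left open in \cite{Exirifard} and shows that no fixed multiple of $m_p^2/m$ suffices for every accuracy. For a scalar with the mass of the electron, $4m_p^2/m\approx8.3\times10^{13}$\,kg. Asymptotically, each further decimal digit requires another $1.9\times10^{14}$\,kg.

In $D$ dimensions, put $8\pi G=M_p^{2-D}$ and let $\Omega_{D-2}$ be the area of the unit sphere. Then $M=\frac12(D-2)\Omega_{D-2}M_p^{D-2}r_h^{D-3}$. Since $V$ decays as a power of $m$, equation (\ref{main2}) gives
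\begin{equation}
M_\varepsilon\simeq\frac{(D-2)\,\Omega_{D-2}}2\,M_p\Big(\frac{M_p}{2\tau m}\,\ln\frac1\varepsilon\Big)^{D-3},
\end{equation}
where $\tau$ is the pure number in (\ref{Sigma}). In $D=5$, $\tau=1$. For $M_p=1$\,TeV and a scalar with the mass of the electron, the threshold is asymptotically $2.8\times10^{13}\,\ln^2(1/\varepsilon)$\,TeV.

\end{document}
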